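\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\iC}{\mathrm{i}}
\newcommand{\p}{\partial}
\newcommand{\w}{\wedge}
\newcommand{\lhk}{\mathbin{\lrcorner}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\euh}{\mathfrak{h}}
\newcommand{\Gtwo}{\mathrm{G}_2}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Riem}{Riem}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
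\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Generic nonextension in special holonomy]
{Generic nonextension and an embedding criterion\\ in special holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The smooth hypersurface geometries that embed in a manifold with Ricci-flat special holonomy are characterized by a growth condition on their differential invariants.

For the groups $\SU(m)$, $\Gtwo$ and $\Spin(7)$, it is shown that the generic smooth solution of the constraint equations, on any manifold, extends to neither side near any point. For the remaining groups $\Sp(m)$, $m\ge2$, this is shown to be false: every solution near the round sphere bounds a hyperk\"ahler ball.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

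Let $H\subset\SO(n)$ be one of the Ricci-flat special holonomy groups
\begin{equation}\label{eq:list}
\SU(m)\ \ (n=2m\ge4),\qquad \Sp(m)\ \ (n=4m\ge8),\qquad \Gtwo,\qquad \Spin(7),
\end{equation}
and let $K\subset H$ be the stabilizer of a unit vector. A co-oriented hypersurface $N$ in a manifold with a torsion-free $H$-structure carries a $K$-structure that satisfies first-order constraint equations. Solutions of these equations will be called \emph{admissible}. They include the coclosed coframings in dimension~$3$, the half-flat structures in dimension~$6$, and the coclosed $\Gtwo$-structures in dimension~$7$. In the last two cases, Hitchin~\cite{Hstable} wrote the problem of recovering the ambient manifold as an evolution equation.

Bryant~\cite{Bryant} proved, for $H=\SU(2)$, $\Gtwo$ and $\Spin(7)$, that real-analytic admissible structures embed and that some smooth ones do not. The analytic theorem was obtained for $\SU(m)$ in~\cite{CS,CF}. Ammann, Moroianu and Moroianu~\cite{AMM} proved it for parallel spinors in every dimension, and gave smooth counterexamples for all $n\ge4$ by taking products. All of these counterexamples have constant mean curvature, which would force an embedded hypersurface to be analytic. For compact hyperk\"ahler $4$-manifolds with boundary, Fine, Lotay and Singer~\cite{FLS} determined which infinitesimal deformations of the boundary data can be filled in. For the related boundary problem in the $\Gtwo$ case, see~\cite{Don}.

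This leaves three questions. Which smooth admissible structures embed? Are the counterexamples exceptional or typical? And does the obstruction persist when one asks for an extension to one side only? The last is the natural question for an evolution equation, but the regularity theorem for constant mean curvature needs both sides.

Theorem~\ref{thm:criterion} answers the first question for every group in~\eqref{eq:list}. A smooth admissible structure determines tensors $R_k$ that would be the covariant derivatives of the ambient curvature, and it embeds if and only if $|R_k|\le C^{k+1}k!$ locally uniformly. Theorem~\ref{thm:explicit} gives explicit examples showing that no regularity class containing a non-analytic function of one variable guarantees even a one-sided extension.

The main result, Theorem~\ref{thm:generic}, answers the other two questions for $\SU(m)$, $\Gtwo$ and $\Spin(7)$. On any manifold, \emph{the admissible structures that extend to at least one side near at least one point form a meagre set}. Thus every admissible structure is a $C^\infty$ limit of admissible structures that extend nowhere. This list of groups cannot be enlarged within~\eqref{eq:list}. By Theorem~\ref{thm:Sp}, for $H=\Sp(m)$ with $m\ge2$, \emph{every} smooth admissible structure near the standard one on $S^{4m-1}$ bounds a hyperk\"ahler ball.

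The use of Baire category to prove nonsolvability goes back to Lewy~\cite{Lewy}, and Theorem~\ref{thm:generic} is an analogue of results of Jacobowitz and Treves~\cite{JT} on CR structures. Its hardest case is $\Gtwo$, where the constraints are nonlinear and have to be deformed with compact support. Here I borrow from general relativity. The problem is of the type treated by Corvino and Schoen~\cite{CoS}. The idea of removing its obstructions by quadratic terms is due to Czimek and Rodnianski~\cite{CR}, and was combined with Bogovski\u{\i} operators by Mao, Oh and Tao~\cite{MOT}.

Extensions are always required to be smooth up to the hypersurface. I do not have a one-sided analogue of the criterion in Theorem~\ref{thm:criterion}.

\section{Hypersurfaces}

\subsection{Admissible structures}
Each group in~\eqref{eq:list} is the stabilizer of a collection $\Phi$ of constant forms. Its Lie algebra $\euh$ is also the annihilator of the space of $H$-invariant spinors~\cite{Wang}. An \emph{$H$-manifold} is an $n$-manifold with a torsion-free $H$-structure. Its metric is Ricci-flat.

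A $K$-structure $\gamma$ on $N^{n-1}$ is the same as an $H$-structure on $E=\bbR\nu\oplus TN$ for which $\nu$ is a unit vector orthogonal to $TN$. It determines a metric $g_\gamma$ on $N$. The restrictions of the forms $\Phi$ to $TN$ will be called its \emph{tangential forms}. Their stabilizer in $\GL(n{-}1,\bbR)$ has identity component $K$, so nearby $K$-structures may be identified with their tangential forms. Differences such as $\gamma-\gamma_0$ are meant in this sense.

A symmetric tensor $A$ on $N$ defines a connection on $E$ by
\[
\nabla^A_XY=\nabla_XY+A(X,Y)\nu,\qquad \nabla^A_X\nu=-AX.
\]
The structure $\gamma$ is \emph{admissible} if $\nabla^A\Phi=0$ for some such $A$. Equivalently, the invariant spinors are generalized Killing spinors for $A$. A nonzero decomposable bivector acts invertibly on spinors and so does not lie in $\euh$. Hence $A=A_\gamma$ is unique, and is a smooth function of the $1$-jet of $\gamma$. The structure induced on a hypersurface of an $H$-manifold is admissible, with $A$ the second fundamental form.

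The tangential forms of an admissible structure are closed. For $H=\SU(2)$, $\Gtwo$ and $\Spin(7)$ the converse is well known (see~\cite{CS,ACFH,AMM}), so in these cases the admissible structures are exactly those studied in~\cite{Bryant}.

Let $\cA(N)$ be the set of smooth admissible structures on $N$, with the topology of $C^\infty$ convergence on compact sets. It is closed in the space of all smooth $K$-structures, and so is a Baire space.

Say that $\gamma$ \emph{embeds} if a neighborhood of $\{0\}\times N$ in $\bbR\times N$ has a torsion-free $H$-structure that agrees with $\gamma$ along $t=0$, where $\p_t$ is identified with $\nu$. Say that $\gamma$ \emph{bounds near $p$} if there is such a structure, smooth up to $t=0$, on $[0,\eps)\times U$ or on $(-\eps,0]\times U$, for some neighborhood $U$ of $p$. In both cases the normal exponential map puts the metric in the \emph{normal form}
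\begin{equation}\label{eq:normal}
\d t^2+g_t,\qquad g_0=g_\gamma,\qquad \p_tg_t|_{t=0}=-2A_\gamma .
\end{equation}

\subsection{The formal extension}
For a metric in normal form, the tangential part of the Ricci tensor vanishes exactly when
\begin{equation}\label{eq:ricci}
\p_t^2g_t=2\Ric(g_t)+Q(g_t,\p_tg_t),
\end{equation}
where $Q$ is algebraic. This determines all $t$-derivatives of $g_t$ at $t=0$ from $g_\gamma$ and $A_\gamma$. For every $\gamma\in\cA(N)$ there is a smooth metric $\tilde g$ of the form~\eqref{eq:normal}, near $\{0\}\times N$, whose full Ricci tensor vanishes to infinite order at $t=0$~\cite[\S2 and the proof of Cor.~3.1]{AMM}. Define
\begin{equation}
R_k=\nabla^k\Riem(\tilde g)\big|_{t=0},\qquad k\ge0.
\end{equation}
These sections of $\bigotimes^{k+4}E^*$ are universal differential expressions in $\gamma$, computable recursively from~\eqref{eq:ricci}.

\begin{lemma}\label{lem:formal}
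The tensor $R_k$ takes values in $\euh$ in its last two arguments.
\end{lemma}

\begin{proof}
This is a formal version of~\cite[Thm.~3.2]{AMM}. Work locally, and extend the $H$-structure and an invariant spinor $\psi$ by parallel transport along the $t$-lines. The spinor-valued $1$-form $b=\nabla\psi$ satisfies $b(\p_t)=0$ and $\d^\nabla b=\Riem\cdot\psi$. By admissibility, $b=0$ at $t=0$. For tangential $X$, the identity
\[
\textstyle\sum_i e_i\cdot\Riem(X,e_i)\psi=-\tfrac12\Ric(X)\cdot\psi
\]
expresses $(\nabla_{\p_t}b)(X)$ linearly in terms of $b$ and its tangential derivatives, up to a term vanishing to infinite order. By induction, $b$ vanishes to infinite order at $t=0$. Hence so does $\Riem\cdot\psi$, and differentiation gives $R_k\cdot\psi=0$.
\end{proof}

\subsection{Development}
A Ricci-flat metric of class $C^3$ is real-analytic in harmonic coordinates~\cite[Thm.~5.2]{DK}. An analytic metric satisfies, on each compact set and for some $C$,
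\begin{equation}\label{eq:cauchy}
|\nabla^k\Riem|\le C^{k+1}k!\qquad(k\ge0).
\end{equation}
Indeed, the components of $\nabla^k\Riem$ are iterated derivatives of those of $\Riem$ along the standard horizontal vector fields of the frame bundle, which are analytic.

The \emph{development} of a curve with a parallel orthonormal frame is its velocity, written in that frame as an $\bbR^n$-valued function.

\begin{lemma}\label{lem:roll}
Let two piecewise $C^1$ curves, in two Riemannian $n$-manifolds, have the same development, and suppose that~\eqref{eq:cauchy} holds along both. If all the tensors $\nabla^k\Riem$ agree in the parallel frames at the initial points, then they agree along the whole of the curves.
\end{lemma}

\begin{proof}
Let $v$ be the development and $\Delta_k$ the difference of the two tensors. Then $\Delta_k'=v\lhk\Delta_{k+1}$. On an initial arc of length $\ell<1/C$, repeated integration gives
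\[
|\Delta_k|\le\frac{\ell^j}{j!}\sup|\Delta_{k+j}|\le 2C^{k+1}(C\ell)^j\frac{(k+j)!}{j!},
\]
which tends to $0$ as $j\to\infty$. Now repeat on successive arcs.
\end{proof}

\section{The embedding problem}

\subsection{A necessary and sufficient condition}

\begin{theorem}\label{thm:criterion}
Let $H$ be any group in~\eqref{eq:list}. A smooth admissible structure on $N$ embeds if and only if each point of $N$ has a neighborhood on which, for some constant $C$,
\begin{equation}\label{eq:criterion}
|R_k|\le C^{k+1}k!\qquad\text{for all }k\ge0.
\end{equation}
\end{theorem}

\begin{proof}
If $\gamma$ embeds, then the $R_k$ are the derivatives of the ambient curvature, and~\eqref{eq:criterion} follows from~\eqref{eq:cauchy}.

Conversely, assume~\eqref{eq:criterion}, and fix an $H$-frame at a point $p\in N$. The first step, in the spirit of~\cite{KB}, is to construct the ambient manifold at $p$. Take $\tilde g$-normal coordinates $v\in\bbR^n$ and the radially parallel frame. Let $\theta$ be the coframe, $\varpi$ the connection form and $R(v)$ the curvature. Pull $\theta$ and $\varpi$ back by $(r,v)\mapsto rv$ and discard the terms in $\d r$. The structure equations give Cartan's linear system
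\begin{equation}\label{eq:radial}
\p_r\theta=\d v+\varpi v,\qquad \p_r\varpi=R(rv)(v,\theta),\qquad \theta=\varpi=0\ \text{ at }r=0.
\end{equation}
The Taylor series of $R(v)$ is $\sum R_k(p)(v,\dots,v)/k!$. It converges near $0$ by~\eqref{eq:criterion}, and is $\euh$-valued by Lemma~\ref{lem:formal}. Replace $R$ by the sum of this series and solve~\eqref{eq:radial}. At $r=1$ this gives analytic forms $\hat\theta,\hat\varpi$, with $\hat\varpi$ taking values in $\euh$, that have the same Taylor series as $\theta,\varpi$. So $\d\hat\theta=-\hat\varpi\w\hat\theta$, and $\hat\theta$ makes a neighborhood $M$ of $0$ into an analytic $H$-manifold whose curvature derivatives at $0$ are the $R_k(p)$.

Next take a small coordinate ball about $p$ in $N$, and frame $E$ over it by $\nabla^A$-parallel transport along the rays from $p$. Now let $\theta$ denote the inclusion $TN\to E$ and $\varpi$ the connection form in this frame. Then
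\begin{equation}\label{eq:structure}
\d\theta=-\varpi\w\theta,\qquad \d\varpi=-\varpi\w\varpi+\tfrac12R_0(\theta,\theta).
\end{equation}
Define a smooth map $f$ from the ball to the $H$-frame bundle of $M$ by sending each ray to the parallel frame along the curve in $M$ with the same development. By Lemma~\ref{lem:roll}, the curvature of $M$ in the frame $f(x)$ is $R_0(x)$. Hence the pullbacks by $f$ of the tautological and connection forms also satisfy~\eqref{eq:structure}, and they have the same radial components as $\theta$ and $\varpi$. As in~\eqref{eq:radial}, the remaining components solve a linear ordinary differential equation along the rays, with zero initial value. So the pullbacks equal $\theta$ and $\varpi$. This says that $f$ projects to an immersion into $M$ that induces $\gamma$.

Finally, suppose that $\gamma$ is embedded near $p$ in two $H$-manifolds. Both are analytic, with curvature derivatives $R_k(p)$ at $p$, so a local isometry matches their $H$-frames at $p$. It preserves the $H$-structures, which are parallel. It also carries one embedding to the other, since each is recovered by development along rays. Thus the germ at $(0,p)$ of an extension in normal form is unique, and these germs patch together on a neighborhood of $\{0\}\times N$.
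\end{proof}

\subsection{Explicit examples}
For a smooth function $f:\bbR\to(0,\infty)$, consider the coframing of Gibbons--Hawking type~\cite{GH}
\[
\eta=\bigl(f(x)^{1/2}\,\d x,\ f(x)^{1/2}\,\d y,\ f(x)^{-1/2}\,\d z\bigr)
\]
on $\bbR^3$. It is coclosed, since its tangential forms are $\d y\w\d z$, $\d z\w\d x$ and $f\,\d x\w\d y$. Every group in~\eqref{eq:list} contains an $\SU(2)$ that acts on an $\bbR^4$ containing $\nu$ and fixes its complement. So the product with flat $\bbR^{n-4}$ is an admissible structure $\gamma_f$ on $\bbR^{n-1}$.

\begin{theorem}\label{thm:explicit}
The structure $\gamma_f$ bounds near $p$ if and only if $f$ is real-analytic near $x(p)$.
\end{theorem}

\begin{proof}
If $f$ is analytic, then $\eta$ embeds by~\cite[Thm.~1]{Bryant}, and one takes the product with $\bbR^{n-4}$.

For the converse, let $\varrho$ be the reflection $y\mapsto 2y(p)-y$, which preserves the metric. The coframing $\varrho^*\eta$ differs from $-\eta$ by a constant element of $\SO(3)$. Such a rotation does not change $A$, while $\eta\mapsto-\eta$ reverses the normal. So $\varrho^*A=-A$. Since $\tr A$ depends only on $x$, it vanishes.

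Suppose that $\gamma_f$ bounds near $p$, and put the extension in normal form. Its pullback by $(t,q)\mapsto(-t,\varrho(q))$ is a Ricci-flat metric on the other side with the same data~\eqref{eq:normal}. By~\eqref{eq:ricci} the two metrics join smoothly. Near $p$, the hypersurface is therefore a minimal hypersurface of an analytic manifold, and so its metric is analytic in suitable coordinates. The Killing fields $\p_y$, $\p_z$ and those of the flat factor are analytic in these coordinates. Hence so are $f=|\p_y|^2$ and the contraction $\pm f^{1/2}\d x$ of the volume form with all of these fields. Thus $x$ and $f(x)$ are both analytic functions, and $\d x\ne0$. It follows that $f$ is analytic in $x$.
\end{proof}

\begin{remark}[Sharpness of analyticity]
The structure $\gamma_f$ is as regular as $f$. So analyticity cannot be replaced in the existence theorems of~\cite{Bryant,AMM} by membership of a Gevrey class, or of any larger Denjoy--Carleman class, even a quasi-analytic one.
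\end{remark}

\section{Generic nonextension}

\subsection{The main result}

\begin{theorem}\label{thm:generic}
Let $H$ be $\SU(m)$ with $m\ge2$, $\Gtwo$, or $\Spin(7)$, and let $N$ be any manifold of dimension $n-1$. The structures that bound near at least one point of $N$ form a meagre subset of $\cA(N)$. In particular, the admissible structures that bound near no point are dense in $\cA(N)$.
\end{theorem}

The proof compares two statements about local deformations of an embedded structure. The first says that, if the deformed structure bounds, then its intrinsic curvature is controlled by only one derivative of the deformation.

\begin{lemma}\label{lem:rigid}
Let $B\subset N$ be a closed coordinate ball with center $q$, and suppose that $\gamma_0\in\cA(N)$ embeds on a neighborhood of $B$. There is a constant $C$ with the following property. Let $\gamma\in\cA(N)$ be equal to $\gamma_0$ near $q$, with $\|\gamma-\gamma_0\|_{C^1(B)}<1/C$. Suppose that, for some $\eps>0$, there is a Ricci-flat metric of class $C^3$ and of the form~\eqref{eq:normal} on $[0,\eps]\times B$ or on $[-\eps,0]\times B$. Then
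\begin{equation}\label{eq:rigid}
\|\Riem(g_\gamma)-\Riem(g_{\gamma_0})\|_{C^0(B)}\le C\,\|\gamma-\gamma_0\|_{C^1(B)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $M_0$ be the ambient manifold of $\gamma_0$, and call the given metric $g$. We may suppose that $g$ is defined for $t\ge0$. Fix an orthonormal frame of $E$ at $q$. For $x$ in the interior of $B$, let $c$ be the segment from $q$ to $x$, and let $e_\gamma$ be the frame at $x$ obtained by $\nabla^{A_\gamma}$-parallel transport along $c$. Let $\hat e_\gamma$ be the final parallel frame of the curve in $M_0$ that starts with the same frame and has the same development.

For $\gamma=\gamma_0$ this curve is $c$ itself, and $\hat e_{\gamma_0}=e_{\gamma_0}$. The connection $\nabla^{A_\gamma}$ depends only on the $1$-jet of $\gamma$. By the standard estimates for ordinary differential equations, $\hat e_\gamma$ therefore exists when $\gamma$ is $C^1$-close to $\gamma_0$, and both $e_\gamma$ and $\hat e_\gamma$ are within $O(\|\gamma-\gamma_0\|_{C^1})$ of $e_{\gamma_0}$, uniformly in $x$.

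I claim that the curvature of $g$ in the frame $e_\gamma$ equals the curvature of $M_0$ in the frame $\hat e_\gamma$. Near $q$, attach the side $t\le0$ of $M_0$, in normal form, to the side $t\ge0$ carrying $g$. By~\eqref{eq:ricci}, the two metrics have the same $3$-jets along $t=0$ near $q$. The result is a Ricci-flat metric of class $C^3$, which is therefore analytic in the interior.

Fix a small $a>0$. Consider the curve that runs along the $t$-line from $(-a,q)$ to $(h,q)$, where $h>0$ is small, and then follows $c$ at height $h$. It lies in the interior and starts in the part copied from $M_0$. By Lemma~\ref{lem:roll}, the curvature along it equals the curvature along the curve in $M_0$ with the same development. Letting $h\to0$ proves the claim.

The curvature of $M_0$ is a smooth function on its frame bundle. So the curvature of $g$ at $(0,x)$ is within $O(\|\gamma-\gamma_0\|_{C^1})$ of that of $M_0$ at $x$. The difference $A_\gamma-A_{\gamma_0}$ satisfies the same bound, and~\eqref{eq:rigid} follows from the Gauss equation.
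\end{proof}

The second statement says that the constraints permit deformations violating~\eqref{eq:rigid}. It will be proved in Sections~\ref{sec:linear} and~\ref{sec:G2}.

\begin{proposition}\label{prop:flex}
Let $H$ be as in Theorem~\ref{thm:generic}, and let $\gamma_0\in\cA(N)$ embed on a coordinate neighborhood $U$ of a point $p$. For each $k\ge2$ and $\delta>0$, there is a $\gamma\in\cA(N)$, equal to $\gamma_0$ outside a compact subset of $U$, such that
\[
\|\gamma-\gamma_0\|_{C^k}<\delta
\quad\text{and}\quad
\|\gamma-\gamma_0\|_{C^1}<\delta\,\|\Riem(g_\gamma)-\Riem(g_{\gamma_0})\|_{C^0}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Choose countably many closed coordinate balls whose interiors form a basis of $N$. For such a ball $B$ and an integer $j\ge1$, let $S$ be the set of $\gamma\in\cA(N)$ that have a smooth torsion-free extension to $[0,1/j]\times B$, in normal form, whose metric has $C^4$ norm at most $j$ and eigenvalues at least $1/j$. Every structure that bounds near some point lies in one of these sets, or in one of their analogues for $t\le0$. So it suffices to show that the closure $\bar S$ has empty interior.

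By the Arzel\`a--Ascoli theorem, each $\gamma\in\bar S$ has a Ricci-flat metric of class $C^3$ and of the form~\eqref{eq:normal} on $[0,1/j]\times B$. Suppose that $\bar S$ contains a nonempty open set $O$, and choose $\gamma_1\in O\cap S$. Let $\chi\ge0$ be a nonzero smooth function supported in the interior of $B$. For small $\kappa>0$, the graph $t=\kappa\chi$ in the extension of $\gamma_1$ carries an admissible structure. Continued by $\gamma_1$ outside $B$, this gives an element $\gamma_0\in O$. It embeds on the set where $\chi>0$, because there the graph lies in the interior.

Choose a closed ball $B'$ in that set, with center $q$, and an open set $U\subset B'$ whose closure misses $q$. If $k$ is large and $\delta$ is small, the structure $\gamma$ of Proposition~\ref{prop:flex} lies in $O\subset\bar S$. Lemma~\ref{lem:rigid} then applies to it on $B'$, with a constant $C$ independent of $\gamma$. This is a contradiction once $\delta<1/C$.
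\end{proof}

\subsection{The flow interpretation}
For $H=\SU(2)$, $\Gtwo$ and $\Spin(7)$, a solution of the flows in~\cite{Hstable,Bryant} is a family of $K$-structures defining a torsion-free $H$-structure in normal form. By Theorem~\ref{thm:generic}, for generic smooth initial data satisfying the constraints, these flows have no smooth solution, forwards or backwards, on any open subset of $N$, for any length of time.

The space $\cA(N)$ is nonempty for every closed orientable $3$-manifold when $H=\SU(2)$~\cite[p.~182]{Gromov}, and for every closed spin $7$-manifold when $H=\Spin(7)$~\cite{CN}. Each of these manifolds therefore carries such data.

\section{$\SU(m)$- and $\Spin(7)$-manifolds}\label{sec:linear}

Extend the function $\gamma\mapsto g_\gamma$ smoothly to tangential forms near those of $K$-structures, and let $\dot g$ be its derivative. Let $\cR$ be the linearization of $\gamma\mapsto\Riem(g_\gamma)$ at $\gamma_0$. This is a second-order operator. Its symbol at a covector $\xi$, applied to $v$, is a nonzero multiple of the Kulkarni--Nomizu product of $\xi\otimes\xi$ and $\dot g(v)$. So the symbol is nonzero exactly when
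\begin{equation}\label{eq:symbol}
\dot g(v)\big|_{\ker\xi}\ne0.
\end{equation}
If $\gamma=\gamma_0+\kappa w+O(\kappa^2)$ in $C^2$ and $w\ne0$, then as $\kappa\to0$,
\begin{equation}\label{eq:ratio}
\frac{\|\Riem(g_\gamma)-\Riem(g_{\gamma_0})\|_{C^0}}{\|\gamma-\gamma_0\|_{C^1}}
\longrightarrow\frac{\|\cR w\|_{C^0}}{\|w\|_{C^1}}.
\end{equation}

Take coordinates centered at $p$ and a cutoff function $\chi$, supported in $U$ and equal to $1$ near $p$. Suppose that $a$ is a form such that $v=\xi\w a(p)$ satisfies~\eqref{eq:symbol}, and put
\begin{equation}\label{eq:wave}
w=\d\bigl(\lambda^{-1}\chi\sin(\lambda\,\xi\cdot x)\,a\bigr).
\end{equation}
For large $\lambda$, one has $\|w\|_{C^1}=O(\lambda)$ and $|\cR w(p)|\ge c\lambda^2$ with $c>0$. Proposition~\ref{prop:flex} then follows from~\eqref{eq:ratio}, provided that $\gamma_0+\kappa w$ is admissible for small $\kappa$.

\subsection{The case $H=\Spin(7)$}
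The tangential form is a $4$-form of stable type, and the only constraint is that it be closed. So $\gamma_0+\kappa w$ is admissible for any $3$-form $a$ and small $\kappa$. The map $\dot g:\Lambda^4\to S^2$ is onto, with a $7$-dimensional kernel, and the symmetric tensors vanishing on $\ker\xi$ form a $7$-dimensional space. Hence~\eqref{eq:symbol} fails only on a subspace of dimension $14$. Since $\xi\w\Lambda^3$ has dimension $20$, a suitable $a$ exists. \qed

\subsection{The case $H=\SU(m)$}
Let $\omega$ and $\Theta$ be the K\"ahler form and the holomorphic volume form of the ambient manifold of $\gamma_0$. Let $t$ be the signed distance to $N$, and put $\d^c=\iC(\bar\p-\p)$ and $\alpha=\d^ct|_N$. In a suitable orthonormal coframe $(\alpha,e^1,\dots,e^{2m-2})$, the tangential forms are
\[
F=e^1\w e^2+e^3\w e^4+\cdots,\qquad \Theta|_N=\iC\,\alpha\w(e^1+\iC e^2)\w\cdots.
\]
Replacing $e^2$ by $e^2+\kappa\alpha$ adds $\kappa\,e^1\w\alpha$ to $F$ and does not change $\Theta|_N$. The variation of the metric is $2e^2\alpha$, which does not vanish on $\ker e^1$. So~\eqref{eq:symbol} holds if $\xi=e^1$ and $w$ is the variation of $F$ given by~\eqref{eq:wave} with $a=\alpha$.

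It remains to see that $(F+\d(u\alpha),\Theta|_N)$ is admissible when $u$ is a small function with compact support in $U$. For functions $u_2,u_3$ on $N$, set
\[
\omega'=\omega+\d\d^c(tu+t^2u_2+t^3u_3).
\]
This form pulls back to $F+\d(u\alpha)$. At $t=0$, the volume form $\omega'^m$ is an affine function of $u_2$, with slope $2m\,\d t\w\alpha\w(F+u\,\d\alpha)^{m-1}\ne0$. Its first $t$-derivative is an affine function of $u_3$, with three times that slope. So there are unique $u_2,u_3$ for which $\omega'^m=\omega^m+O(t^2)$. They are small, and vanish outside the support of $u$.

Thus $\omega'$ is a K\"ahler form near $N$, and the $\omega'$-norm of $\Theta$ is constant up to $O(t^2)$. Since $\Theta$ is holomorphic, $\nabla'\Theta=\p\log|\Theta|^2\otimes\Theta$ vanishes along $N$. The Levi-Civita connection of $\omega'$ therefore preserves the $\SU(m)$-structure $(\omega',\Theta)$ along $N$. This is admissibility. \qed

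\section{$\Gtwo$-manifolds}\label{sec:G2}

\subsection{The constraints}
The tangential forms are now a $3$-form $\rho$ and a $4$-form $\tau=\frac12\omega^2$. Let $\cV=\Lambda^3(\bbR^6)^*\oplus\Lambda^4(\bbR^6)^*$, and let $\gamma_*\in\cV$ be the standard pair. Every pair $(\rho,\tau)$ near $\gamma_*$ determines $\omega$, and also a form $\hat\rho$ for which $\rho+\iC\hat\rho$ is decomposable. By~\cite{Hstable}, the pair is an $\SU(3)$-structure exactly when
\[
\cC(\rho,\tau)=\bigl(\tfrac14\rho\w\hat\rho-\tfrac16\omega^3,\ \omega\w\rho\bigr)\in\Lambda^6\oplus\Lambda^5\simeq\bbR^7
\]
vanishes. So the admissible structures near $\gamma_*$ are the closed $\cV$-valued forms with $\cC=0$. Write
\[
\cC(\gamma_*+v)=L_*v+q_*(v)+O(|v|^3),
\]
with $L_*$ linear and $q_*$ quadratic.

Let $\bbB\subset\bbR^6$ be the closed unit ball. For an $\bbR^7$-valued function $u$ supported in $\bbB$, define its moments
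\[
\mu u=\Bigl(\int u,\ \int x^1u,\ \dots,\ \int x^6u\Bigr)\in\bbR^{49}.
\]
Let $\Pi$ be $\mu$ followed by a linear right inverse of $\mu$ whose values are smooth functions supported in $\bbB$. Then $\mu(u-\Pi u)=0$.

\begin{lemma}\label{lem:T}
There is a pseudodifferential operator $T$ of order $0$, with compactly supported kernel, such that for every $u$ supported in $\bbB$, the $\cV$-valued form $Tu$ is closed, is supported in $\bbB$, and satisfies $L_*Tu=u-\Pi u$.
\end{lemma}

\begin{proof}
In this proof $\rho,\tau,\omega$ are the standard constant forms. The variations of the two volume forms are $\frac12\dot\rho\w\hat\rho$ and $\frac12\omega\w\dot\tau$. For a vector $Y$, one has $(Y\lhk\omega)\w\rho=-\omega\w(Y\lhk\rho)$. Hence the wedge pairing of $(2f,Y\lhk\omega)$ with $L_*(\dot\rho,\dot\tau)$ is
\[
(Y\lhk\tau-f\hat\rho)\w\dot\rho-(Y\lhk\rho+f\omega)\w\dot\tau .
\]
Up to the signs of its two components, the formal adjoint of $P=L_*\circ\d$ is therefore
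\[
P^*(f,Y)=\bigl(\cL_Y\rho+\d f\w\omega,\ \cL_Y\tau-\d f\w\hat\rho\bigr).
\]

The map $\mathfrak{gl}(6,\bbR)/\mathfrak{su}(3)\to\cV$ given by the action on $(\rho,\tau)$ is injective and $\SU(3)$-equivariant. The symmetric matrices are a sum of irreducible modules of dimensions $1$, $8$ and $12$, while the terms in $\d f$ lie in modules of dimension $6$. So the symmetric part of $\nabla Y$ is a linear function of $P^*(f,Y)$. As for Killing's equation, all second derivatives of $Y$ are then linear in the first derivatives of $P^*(f,Y)$. The same follows for $f$, because wedging with $\omega$ is injective on $1$-forms. Taking adjoints gives first-order operators $D_{jk}$, with constant coefficients, such that $PD_{jk}=\p_j\p_k$.

Let $S_1,\dots,S_6$ be the components of Bogovski\u{\i}'s operator for $\bbB$. They are pseudodifferential operators of order $-1$, they preserve the property of being supported in $\bbB$, and $\sum\p_jS_ju=u$ when $\int u=0$~\cite[\S3]{CM}. If $\mu u=0$, then $\int S_ku=-\int x^ku=0$, and so $\sum\p_j\p_kS_jS_ku=u$. Hence
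\[
T=\sum_{j,k}\d\,D_{jk}S_jS_k(1-\Pi)
\]
has the required properties, once cutoff functions equal to $1$ near $\bbB$ are inserted.
\end{proof}

\subsection{Waves}
Call $v\in\cV$ a \emph{polarization} if $L_*v=0$ and $v=\xi\w a$ for some unit covector $\xi$ and some $a\in\Lambda^2\oplus\Lambda^3$.

\begin{lemma}\label{lem:span}
Every vector in $\bbR^7$ is a nonnegative combination of the values of $q_*$ on polarizations. There is a polarization satisfying~\eqref{eq:symbol}.
\end{lemma}

\begin{proof}
Use coordinates $(x,y)$ on $\bbR^3\times\bbR^3$, and let $(i,j,k)$ denote a cyclic permutation. A $3\times3$ matrix $X$ near $I$ determines $2$-forms and a coframe $\eta$ by
\[
\sigma_i(X)=\sum_lX_{il}\,{*}\d x^l=\eta^j\w\eta^k,\qquad \eta=\sqrt{\det X}\;{}^tX^{-1}\d x .
\]
The $\SU(3)$-structure with unitary coframe $\d y^i+\iC\eta^i$ has
\[
\rho(X)=\d y^1\w\d y^2\w\d y^3-\sum_i\sigma_i(X)\w\d y^i,\qquad
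\tau(X)=-\sum_i\sigma_i(X)\w\d y^j\w\d y^k ,
\]
and $\omega=\sum\d y^i\w\eta^i$. We may take $\gamma_*$ to be the case $X=I$. Up to nonzero constant factors, the two components of $\cC(\rho(X),\tau(X'))$ are
\[
\sqrt{\det X}-\sqrt{\det X'}\qquad\text{and}\qquad\sqrt{\det X'}\ \operatorname{skew}(XX'^{-1}).
\]

Put $X=I+\kappa a$ and $X'=I+\kappa b$, where $a$ and $b$ are symmetric and trace-free, with zero first row and column. The resulting variation $v$ is divisible by $\d x^1$, and the terms of first order in $\kappa$ vanish. So $v$ is a polarization. The components of $q_*(v)$ are nonzero multiples of $\tr a^2-\tr b^2$ and $[a,b]$.

The convex cone generated by the values of $q_*$ on polarizations is $\SU(3)$-invariant. Taking $a=0$ or $b=0$ shows that it contains $\Lambda^6$. Taking $[a,b]\ne0$ then shows that it contains a nonzero element of $\Lambda^5$, and hence all of $\Lambda^5$. Finally, if $a=b\ne0$, then $\dot g(v)=-2\sum a_{il}\,\d x^i\d x^l$, which satisfies~\eqref{eq:symbol} for $\xi=\d x^1$.
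\end{proof}

We can now choose finitely many polarizations $v_i=\xi_i\w a_i$, with $v_1$ satisfying~\eqref{eq:symbol}, and nonzero smooth functions $\chi_i$ with disjoint supports in $\bbB$, such that the vectors
\[
m_i=\tfrac12\,\mu\bigl(\chi_i^2\,q_*(v_i)\bigr)
\]
positively span $\bbR^{49}$. To do this, take finitely many values of $q_*$ that positively span $\bbR^7$, and concentrate a copy of each near each of seven affinely independent points. Positive spanning is an open condition, so the supports can be made disjoint.

There is then a relation among the $m_i$ with strictly positive coefficients. Hence, on some closed ball $\Sigma\subset\bbR^{49}$ centered at $0$, there are continuous positive functions $t_i$ with
\begin{equation}\label{eq:ti}
\sum_it_i(z)^2\,m_i=z\qquad(z\in\Sigma).
\end{equation}

\subsection{Proof of Proposition~\ref{prop:flex} for $H=\Gtwo$}
Put $s=\max(k+4,9)$, and let $\eps>0$ be a small number, depending only on $s$. Choose coordinates centered at $p$ with $\gamma_0(p)=\gamma_*$. Pull back by $x\mapsto rx$, and multiply $\rho$ by $r^{-3}$ and $\tau$ by $r^{-4}$. For small $r$ this arranges that $2\bbB\subset U$ and $\|\gamma_0-\gamma_*\|_{C^s(2\bbB)}\le\eps$. As $\delta$ is arbitrary, it suffices to treat the rescaled structure. All perturbations below are supported in $\bbB$.

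\smallskip\noindent\emph{Reduction to finitely many equations.}
Write $\cC(\gamma_0+v)=Lv+q(v)+O(|v|^3)$. The coefficients of $L-L_*$ and $q-q_*$ are $O(\eps)$ in $C^s$. By Lemma~\ref{lem:T}, $LT+\Pi=1+(L-L_*)T$. This operator has an inverse $Z=1+O(\eps)$ on each of the spaces $H^s$, $L^2$ and $W^{j,12}$, $0\le j\le2$, of functions supported in $\bbB$. By the implicit function theorem in $H^s$, the equation
\begin{equation}\label{eq:reduced}
\cC(\gamma_0+w+Tu)+\Pi u=0
\end{equation}
has a small solution $u=u(w)$, depending smoothly on small $w$. Expansion gives
\begin{equation}\label{eq:expand}
u(\kappa w)=-\kappa\,ZLw-\kappa^2Zq(w')+O(\kappa^3),\qquad w'=w-TZLw,
\end{equation}
uniformly for $w$ in a bounded set. If $w$ is closed and $\mu\,u(\kappa w)=0$, then
\begin{equation}\label{eq:gamma}
\gamma=\gamma_0+\kappa w+Tu(\kappa w)=\gamma_0+\kappa w'+O(\kappa^2)
\end{equation}
is closed and satisfies $\cC(\gamma)=0$.

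\smallskip\noindent\emph{Solving these equations.}
For large $\lambda$, set
\[
w_i=\sum_{l=1}^{50}c_{il}\,\d\Bigl(\frac{\chi_i\sin(l\lambda\,\xi_i\cdot x)}{l\lambda}\,a_i\Bigr).
\]
Since $\mu ZL$ takes values in $\bbR^{49}$, the constants $c_{il}$ can be chosen so that $\sum_lc_{il}^2=1$ and $\mu ZLw_i=0$. For $z\in\Sigma$, put $w=w(z)=\sum t_i(z)w_i$. The estimates that follow are uniform in $z$, $\eps$, $\lambda$ and the $c_{il}$.

The leading term of $w_i$ is $\chi_iv_i\sum_lc_{il}\cos(l\lambda\,\xi_i\cdot x)$, and $L_*v_i=0$. Hence, for $0\le j\le2$,
\begin{equation}\label{eq:est}
\|w\|_{C^j}=O(\lambda^j),\qquad
\|w'-w\|_{W^{j,12}}\le C\|Lw\|_{C^j}=O\bigl((\eps+\lambda^{-1})\lambda^j\bigr).
\end{equation}
The case $j=0$ gives $\mu Zq(w')=\mu\,q_*(w)+O(\eps+\lambda^{-1})$. By the disjointness of the supports, the Riemann--Lebesgue lemma and~\eqref{eq:ti}, $\mu\,q_*(w(z))\to z$ as $\lambda\to\infty$.

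Take $\eps$ small, then $\lambda$ large, then $\kappa$ small. By~\eqref{eq:expand}, the continuous map
\[
z\longmapsto-\kappa^{-2}\mu\,u(\kappa w(z))
\]
differs from the identity on $\Sigma$ by less than the radius of $\Sigma$. By Brouwer's theorem it has a zero. For this $z$, formula~\eqref{eq:gamma} defines a solution of the constraints of class $H^s$.

\smallskip\noindent\emph{The curvature.}
By~\eqref{eq:est} and the Gagliardo--Nirenberg inequality in dimension~$6$,
\[
\|w'\|_{C^1}\le C\|w'\|_{W^{1,12}}^{1/2}\|w'\|_{W^{2,12}}^{1/2}=O(\lambda^{3/2}).
\]
Let $\cR_*$ be the linearized curvature at $\gamma_*$. Since $v_1$ satisfies~\eqref{eq:symbol}, one has $\|\cR_*w\|_{L^2}\ge c\lambda^2$ for large $\lambda$, with a fixed $c>0$. The coefficients of $\cR-\cR_*$ are $O(\eps)$. So~\eqref{eq:est} gives $\|\cR w'\|_{L^2}\ge\frac12c\lambda^2$ for small $\eps$ and large $\lambda$.

Thus $\|\cR w'\|_{C^0}/\|w'\|_{C^1}$ is at least a fixed multiple of $\lambda^{1/2}$, uniformly in $z$. The expansion~\eqref{eq:gamma} holds in $H^s\subset C^k$. By~\eqref{eq:ratio}, both inequalities of the proposition hold when $\lambda$ is large and $\kappa$ is small.

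\smallskip\noindent\emph{Smoothness.}
The solution $u$ satisfies $u=G(x,Tu)$, where
\[
G(x,v)=\chi_0(x)\bigl(L_*v-\cC(\gamma_0+\kappa w+v)\bigr)
\]
and $\chi_0$ is a cutoff function, equal to $1$ on $\bbB$ and supported in $2\bbB$. The function $G$ is smooth, and $b=\p_vG(x,Tu)$ is small in $C^1$ when $\eps$ and $\kappa$ are small. So $1-bT$ is invertible, by the same Neumann series, on $L^2(\bbR^6)$ and on $H^1(\bbR^6)$.

Suppose that $u\in H^r$ with $r\ge9$, and let $|\beta|=r$. The commutator $[\p^\beta,T]$ has order $r-1$. Apart from $b\,\p^\beta Tu$, the terms in $\p^\beta G(x,Tu)$ are products of derivatives of $Tu$ of order less than $r$, and of total order at most $r$. These terms lie in $H^1$, because $H^r\subset C^{r-4}$. Hence $(1-bT)\p^\beta u\in H^1$, and so $u\in H^{r+1}$. By induction $u$ is smooth.

Therefore $\gamma$, continued by $\gamma_0$ outside $\bbB$, lies in $\cA(N)$. This completes the proofs of Proposition~\ref{prop:flex} and Theorem~\ref{thm:generic}. \qed

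\section{$\Sp(m)$-manifolds}

\subsection{Hypersurfaces}
An $\Sp(m{-}1)$-structure on $N^{4m-1}$ equips $E$ with a complex structure $I$, a positive $(1,1)$-form $\omega_1$, and a nondegenerate $(2,0)$-form $\Omega=\omega_2+\iC\omega_3$. Suppose that the tangential forms $F=\omega_1|_N$ and $\Omega|_N$ are closed, as they are for an admissible structure. Then the kernel of $\Omega|_N$ in $TN\otimes\bbC$ is involutive. It is the bundle $T^{0,1}$ of a CR structure on $N$.

\begin{theorem}\label{thm:Sp}
Let $m\ge2$, and let $\gamma$ be a smooth $\Sp(m{-}1)$-structure on $N=S^{4m-1}$ with closed tangential forms. Suppose that its CR structure is that of the boundary of a strictly pseudoconvex domain $D\subset\bbC^{2m}$, with $\bar D$ diffeomorphic to a closed ball and $\nu$ pointing outwards. Then $\gamma$ is induced by a hyperk\"ahler structure on $\bar D$ that is smooth up to the boundary.

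The hypothesis on the CR structure holds whenever $\gamma$ is sufficiently close to the structure of the unit sphere in flat space. In particular, Theorem~\ref{thm:generic} is false for $\Sp(m)$.
\end{theorem}

\begin{proof}
Identify $E$ complex-linearly with $T\bbC^{2m}|_N$, by the identity on $TN$. Let $r$ be a defining function of $D$ with $\d r(\nu)=1$, and put $\alpha=\d^cr|_N$. Along $N$, one has $\omega_1=\d r\w\alpha+F$.

\smallskip\noindent\emph{Extending the forms.}
Write $\Omega=\sum a_{jk}\,\d z^j\w\d z^k$ along $N$. Contracting $\d(\Omega|_N)=0$ with $T^{0,1}$ shows that the $a_{jk}$ are CR functions. By the Bochner--Hartogs theorem they extend holomorphically to $D$, smoothly up to the boundary. The holomorphic $3$-form $\d\Omega$ pulls back to zero on $N$. So its coefficients vanish on $N$, and hence on $D$. The coefficient of $\Omega^m$ has no zero on $N$, and hence none in $D$. Thus $\Omega$ is a holomorphic symplectic form on $\bar D$.

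Write $F=\d\beta$. Since $F$ vanishes on $T^{0,1}\times T^{0,1}$, the restriction of $\beta$ to $T^{0,1}$ is $\bar\p_b$-closed. On the boundary of a strictly pseudoconvex domain in $\bbC^{l}$, $l\ge3$, every smooth $\bar\p_b$-closed $(0,1)$-form is $\bar\p_b$-exact~\cite[Ch.~9]{ChSh}. So $\beta=(\d a+\d^cb)|_N+h\alpha$ for some real functions $a,b,h$, which we extend to $\bar D$. Put $\tilde\varphi=b+hr$ and $\tilde\omega=\d\d^c\tilde\varphi$. Then $\tilde\omega|_N=F$.

For a $(1,1)$-form $\omega$ and $0\le k\le m$, define
\[
e_k(\omega)=c_k\,\omega^{2k}\w(\Omega\w\bar\Omega)^{m-k},
\]
where $c_k$ is chosen so that $e_k$ is the volume form in flat hyperk\"ahler space. Note that $e_0$ does not depend on $\omega$. By the theorem of Caffarelli, Kohn, Nirenberg and Spruck~\cite[Thm.~1.1]{CKNS}, there is a strictly plurisubharmonic $\varphi\in C^\infty(\bar D)$ solving the Dirichlet problem
\begin{equation}\label{eq:MA}
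e_m(\omega)=e_0,\qquad \omega=\d\d^c\varphi,\qquad \varphi|_N=\tilde\varphi|_N .
\end{equation}
Put $u=\nu(\varphi-\tilde\varphi)$, so that $\omega|_N=F+\d(u\alpha)$. It remains to show that $u=0$ and that $(\omega,\Omega)$ is hyperk\"ahler.

\smallskip\noindent\emph{Integral identities.}
I claim that
\begin{equation}\label{eq:fujiki}
\int_De_k(\tilde\omega)=\int_De_0\qquad(0\le k\le m).
\end{equation}
These are versions, for a manifold with boundary, of the relations of Fujiki~\cite{Fujiki} and Verbitsky~\cite{Verb}. In flat space, $(\Omega+2\zeta\omega_1-\zeta^2\bar\Omega)^{m+1}=0$ for all $\zeta\in\bbC$. For $1\le k\le m$, let $p_k$ be the coefficient of $\zeta^{k+1}$ in $(\Omega+2\zeta\tilde\omega-\zeta^2\bar\Omega)^{m+1}$. This form is closed and pulls back to zero on $N$.

The closed form $\tilde\omega^{k-1}\w\bar\Omega^{m-k}$ has degree $2(m-1)$. Because $m\ge2$, it is exact. So its product with $p_k$ has integral zero, by Stokes' theorem. This product is $\sum_{l\le k}b_l\,e_l(\tilde\omega)$, with constants $b_l$ such that $b_k\ne0$. Evaluating the same polynomial in flat space gives $\sum b_l=0$. Now~\eqref{eq:fujiki} follows by induction on $k$.

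\smallskip\noindent\emph{An inequality in the interior.}
At each point there is an $\omega$-unitary coframe $\vartheta$ with $\Omega=\sum_{j=1}^m\lambda_j\,\vartheta^{2j-1}\w\vartheta^{2j}$ and $\lambda_j>0$. Equation~\eqref{eq:MA} says that $\prod\lambda_j=1$. Hence
\begin{equation}\label{eq:amgm}
e_1(\omega)=\Bigl(\frac1m\sum_j\lambda_j^{-2}\Bigr)e_0\ \ge\ e_0 .
\end{equation}
Equality holds only if every $\lambda_j=1$, that is, only if $(\omega,\Omega)$ is an $\Sp(m)$-structure. By~\eqref{eq:MA}, \eqref{eq:fujiki} and~\eqref{eq:amgm},
\begin{equation}\label{eq:J}
\mathcal J:=m\int_D\bigl(e_1(\omega)-e_1(\tilde\omega)\bigr)-\int_D\bigl(e_m(\omega)-e_m(\tilde\omega)\bigr)\ \ge\ 0.
\end{equation}

\smallskip\noindent\emph{The opposite inequality on the boundary.}
Differentiate $e_k$ along the segment from $\tilde\omega$ to $\omega$ and apply Stokes' theorem. Since $\d^c(\varphi-\tilde\varphi)|_N=u\alpha$, this gives
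\[
\int_D\bigl(e_k(\omega)-e_k(\tilde\omega)\bigr)
=\int_N\int_0^u2k\,c_k\,\alpha\w(F+s\,\d\alpha)^{2k-1}\w(\Omega\w\bar\Omega)^{m-k}\,\d s .
\]
At a point of $N$, take a standard coframe $\vartheta$ for $(\omega_1,\Omega)$ with $\vartheta^1=\d r+\iC\alpha$. On $\ker\alpha$, the forms $\vartheta^2,\dots,\vartheta^{2m}$ are a unitary coframe, and $\Omega=\sum_{j\ge2}\vartheta^{2j-1}\w\vartheta^{2j}$. Let $\Lambda$ be the matrix of the Levi form $\d\alpha$ in this coframe. It is positive definite, of size $2m-1$. Let $\Lambda_{22}$ be its diagonal entry belonging to $\vartheta^2$.

The integrand for $k=m$ is $\det(1+s\Lambda)\vol_N$. For $k=1$ it is $\frac1m(1+s\Lambda_{22})\vol_N$, because $(\Omega\w\bar\Omega)^{m-1}$ is a constant multiple of the volume form in the variables $\vartheta^3,\dots,\vartheta^{2m}$. The constants are found at $s=0$: adding $\d r\w\alpha$ to $\omega_1$ increases $e_m$ by $e_0$ and, to first order, $e_1$ by $e_0/m$. Therefore
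\begin{equation}\label{eq:Jbdry}
\mathcal J=\int_N\Bigl(\int_0^u\bigl(1+s\Lambda_{22}-\det(1+s\Lambda)\bigr)\,\d s\Bigr)\vol_N .
\end{equation}

The matrix $1+u\Lambda$ represents $\omega$ on $\ker\alpha$. So $1+s\Lambda$ is positive definite for $s$ between $0$ and $u$. Let $\ell\ge\Lambda_{22}$ be the largest eigenvalue of $\Lambda$. For such $s$,
\begin{align*}
\det(1+s\Lambda)&>1+s\ell\ge1+s\Lambda_{22}&&\text{if }s>0,\\
\det(1+s\Lambda)&<1+s\ell\le1+s\Lambda_{22}&&\text{if }s<0.
\end{align*}
Hence the inner integral in~\eqref{eq:Jbdry} is negative wherever $u\ne0$. Comparison with~\eqref{eq:J} shows that $u=0$, and that equality holds everywhere in~\eqref{eq:amgm}.

So $(\omega,\Omega)$ is an $\Sp(m)$-structure with closed forms, and is therefore hyperk\"ahler~\cite[Lemma~6.8]{Hself}. Along $N$, the $(1,1)$-forms $\omega$ and $\omega_1$ have the same pullback, so they differ by a multiple of $\d r\w\alpha$. They also have the same volume form, so they are equal. Thus the induced structure is $\gamma$.

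\smallskip\noindent\emph{Structures near the sphere.}
The last assertion is the stability of CR embeddings, in the form going back to Tanaka~\cite{Tanaka}. Here is the argument. On a compact strictly pseudoconvex CR manifold of dimension at least $5$, the Kohn Laplacian on $(0,1)$-forms is hypoelliptic, has closed range, and satisfies
\[
\|\beta\|_{H^{s+1}}\le C_s\bigl(\|\Box_b\beta\|_{H^s}+\|\beta\|_{L^2}\bigr);
\]
see~\cite[Ch.~8]{ChSh}. The constant depends only on finitely many derivatives of the structure and a lower bound for the Levi form. Fix a large $s$. For the standard sphere $\Box_b$ is injective. By Rellich's lemma, the term $\|\beta\|_{L^2}$ can therefore be dropped, with a uniform constant, for all nearby CR structures.

For such a structure, the functions $z^j-\bar\p_b^*\Box_b^{-1}\bar\p_bz^j$ are smooth and CR. They are $C^2$-close to the $z^j$, because $\bar\p_bz^j$ is small. So they embed $N$ as the boundary of a strictly convex domain, and $\nu$ points outwards by continuity. It follows that a nonempty open subset of the Baire space $\cA(S^{4m-1})$ consists of structures that bound.
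\end{proof}

\begin{remark}[The case $m=1$]
The proof of~\eqref{eq:fujiki} breaks down for $m=1$, as does the analysis of the CR structure. This is as it must be, since $\Sp(1)=\SU(2)$ is covered by Theorem~\ref{thm:generic}.
\end{remark}

\end{document}
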